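# A short proof that finite-type invariants are stratified by braid index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birman and Trapp proved that the value of a finite-type invariant on a closed 3-braid can be computed from an actuality table using only chord diagrams of braid index at most 3. Their proof classifies the 3-braid representatives of a chord diagram. We replace this classification by two linear homotopies. The same argument proves the theorem for every number of strands.

## 1. The theorem

### Definitions

A *singular knot* is a smooth immersion of the oriented circle in $S^3$ whose only self-intersections are finitely many double points, each with linearly independent tangent vectors. Isotopy means the usual rigid-vertex isotopy. The *chord diagram* $D$ of a singular knot records the pairs of points of the circle that are identified. We write $|D|$ for the number of chords, which may be zero.

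A knot invariant $v$ with values in an abelian group extends to singular knots by the skein relation
$$v(K_\times)=v(K_+)-v(K_-).$$
It has *order at most $n$* if it vanishes on singular knots with more than $n$ double points. An *actuality table* for $v$ lists one singular knot $K_D$ for each diagram $D$ with $|D|\le n$, together with the value $v(K_D)$; see [V], [BL].

Regard $S^3$ as the unit sphere in $\mathbb C^2$, and write $[z,w]$ for the unit vector in the direction of $(z,w)\ne(0,0)$. Say that a function $z\colon S^1\to\mathbb C$ *winds $m$ times* if it never vanishes and its argument has positive derivative and total increase $2\pi m$. A *closed $m$-braid* is a singular knot $t\mapsto[z(t),w(t)]$ in which $z$ winds $m$ times. This is the usual notion, with braid axis $\{z=0\}$.

The *braid index* $\operatorname{br}(K)$ of a singular knot is the least $m$ such that $K$ is isotopic to a closed $m$-braid. The braid index $\operatorname{br}(D)$ of a diagram is the least braid index of a singular knot with diagram $D$. Section 4 checks that this agrees with the combinatorial definition in [BT].

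**Theorem 1.** *Fix $b\ge1$. For each chord diagram $D$ with $\operatorname{br}(D)\le b$, choose any singular knot $K_D$ with diagram $D$ and $\operatorname{br}(K_D)\le b$. Let $K$ be a knot or singular knot with $\operatorname{br}(K)\le b$, and let $n\ge 0$. Then there are integers $c_D$ such that*
$$v(K)=\sum_{|D|\le n,\ \operatorname{br}(D)\le b}c_D\,v(K_D)$$
*for every invariant $v$ of order at most $n$. Moreover, this formula results from a skein computation in which every singular knot has braid index at most $b$.*

If each $K_D$ is chosen with $\operatorname{br}(K_D)=\operatorname{br}(D)$, a single table serves for all $b$. In the language of [BT], finite-type invariants are *stratified by braid index*.

### Previous results

The case $b=2$ is due to Trapp [T]. Birman and Trapp posed the question for general $b$. Their main theorem [BT, Theorem 4.4] is the case $b=3$, with the $K_D$ taken to be their "standard knots".

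The difficulty is that one diagram can be braided in essentially different ways, while the table contains only one knot for it. For three strands, Birman and Trapp overcome this in four steps:

1. They simplify diagrams by amalgamating fans of chords (Proposition 3.4).
2. They classify the 3-braidings of a diagram by a case analysis (Theorem 4.1 and Lemma 4.2).
3. They relate the resulting knots by explicit isotopies, including a flype (Corollary 4.3).
4. They apply the combed normal form for braids (Theorem 4.4).

They point out that the third step fails for higher braid index. In related work, Stoimenow [S] gave exponential upper bounds for the number of finite-type invariants on knots of bounded braid index. I know of no other proof of the stratification theorem for $b=3$, and of none for $b\ge4$.

### What is new

We braid the two knots to be compared about two *different* axes, $\{z=0\}$ and $\{w=0\}$, and then change one coordinate at a time. The coordinate that is not moving keeps the curve braided. This replaces all four steps above. It also removes the restrictions to three strands and to standard knots.

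The other two ingredients are classical and do not involve braids. One is the recursion of [V] and [BL] for computing from an actuality table; see also [CDM, §3.7]. The other is the general position fact on which that recursion rests: a generic homotopy consists of isotopies and crossing changes. We state this fact as Lemma 2 and include a proof in Section 3. No result of [BT] is used.

## 2. Proof of the theorem

Fix the positions of the chord endpoints of a diagram $D$ on $S^1$. A *$D$-curve* is a smooth immersion $\gamma\colon S^1\to S^3$ with $\gamma(a)=\gamma(a')$ for every chord $\{a,a'\}$. It may have other self-intersections, and tangencies are allowed.

**Lemma 2 (general position).** *Let $\gamma_s$, $0\le s\le1$, be a smooth path of $D$-curves whose two ends are singular knots with diagram $D$. After an arbitrarily $C^1$-small perturbation through $D$-curves, fixing the ends, the path is a finite sequence of isotopies and crossing changes of singular knots with diagram $D$.*

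The following proposition is the main step.

**Proposition 3.** *Let $K_0$ and $K_1$ be singular knots of braid index at most $b$ with the same diagram $D$. Then they are related by a finite sequence of isotopies and crossing changes in which every singular knot has braid index at most $b$. This includes the singular knot at the instant of each crossing change.*

*Proof.* The map $(z,w)\mapsto(w,z)$ lies in the connected group $SO(4)$, so it carries every singular knot to an isotopic one. Hence a singular knot $[z,w]$ has braid index at most $b$ whenever
$$\text{at least one of } z,\ w \text{ winds } m \text{ times for some } m\le b. \tag{$*$}$$

Isotope $K_0$ and $K_1$ to closed braids with at most $b$ strands, and apply this rotation to $K_1$. In unit-sphere coordinates we now have $K_0=(z_0,w_0)$ and $K_1=(z_1,w_1)$, where $z_0$ and $w_1$ each wind at most $b$ times. Reparametrize $K_1$, preserving orientation, so that the two knots identify the same pairs of points of $S^1$. Each of the four functions $z_0,w_0,z_1,w_1$ then takes equal values at the two ends of every chord.

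Interpolate linearly, first in the second coordinate and then in the first:
$$K_0=[z_0,w_0]\ \longrightarrow\ [z_0,w_1]\ \longrightarrow\ [z_1,w_1]=K_1 .$$
Explicitly, the two legs are
$$[\,z_0,\ (1-s)w_0+sw_1\,]\qquad\text{and}\qquad[\,(1-s)z_0+sz_1,\ w_1\,],\qquad 0\le s\le1 .$$
The first leg keeps $z_0$ and the second keeps $w_1$. So each curve has a nowhere-zero coordinate that winds at most $b$ times. It is therefore well defined, is an immersion, and satisfies $(*)$. It is a $D$-curve because linear interpolation preserves equality at the ends of a chord.

Make the path smooth by pausing at the corner, and apply Lemma 2. Condition $(*)$ is $C^1$-open and the path is compact, so $(*)$ still holds at every time if the perturbation is small enough. ∎

*Proof of Theorem 1.* We use downward induction on the number $k$ of double points of $K$. If $k>n$, then $v(K)=0$ and we take all $c_D=0$.

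Suppose $k\le n$, and let $D$ be the diagram of $K$. Then $\operatorname{br}(D)\le b$. Join $K$ to $K_D$ by Proposition 3, and apply the skein relation at each crossing change. This gives
$$v(K)=v(K_D)+\sum_i\pm\,v(J_i),$$
where the sum is finite and each $J_i$ has $k+1$ double points and braid index at most $b$. Neither the $J_i$ nor the signs depend on $v$. Apply the induction hypothesis to each $J_i$. ∎

**Remark.** The use of two axes is modelled on the classical symmetry $T(p,q)=T(q,p)$ of torus knots. For coprime $p,q\ge1$, take the unknots $K_0=[e^{ipt},e^{it}]$ and $K_1=[e^{it},e^{iqt}]$. The corner of our path is then the torus knot $[e^{ipt},e^{iqt}]$, which is a $p$-braid about one axis and a $q$-braid about the other.

## 3. Proof of the general position lemma

This is the usual dimension count. We use the parametric transversality theorem [GP, Chapter 2, §3] in the following form. If $F\colon P\times X\to Y$ is a smooth submersion and $W\subset Y$ is a submanifold, then $F(p,\cdot)$ is transverse to $W$ for almost every $p$. In particular, it misses $W$ if $\dim X<\operatorname{codim}W$.

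**The perturbation.** The image of the homotopy has measure zero in $S^3$. After stereographic projection from a point outside it, we may work in $\mathbb R^3$.

Let $E\subset S^1$ be the set of chord endpoints. Let $P$ be the vector space of trigonometric polynomials $p\colon S^1\to\mathbb R^3$ of degree at most $|E|+4$ that satisfy $p(a)=p(a')$ for every chord. By Hermite interpolation, the values and first derivatives of $p$ on $E$ and at any four other points can be prescribed freely, subject only to these equalities. For small $p\in P$,
$$\eta_s=\gamma_s+s(1-s)\,p$$
is a path of $D$-curves with the same ends as $\gamma_s$.

**The dimension count.** Consider the following events for $0<s<1$. Here $\{a,a'\}$ is a chord, $c$ is an endpoint of another chord, and $x,y,x',y'$ are distinct points of $S^1\setminus E$. A dot denotes the derivative along $S^1$.

| | Event | Variables | Codimension |
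|---|---|---|---|
| 1 | $\dot\eta_s(a)\parallel\dot\eta_s(a')$ | $s$ | 2 |
| 2 | $\eta_s(a)=\eta_s(c)$ | $s$ | 3 |
| 3 | $\eta_s(a)=\eta_s(x)$ | $s,x$ | 3 |
| 4 | $\eta_s(x)=\eta_s(y)$ and $\dot\eta_s(x)\parallel\dot\eta_s(y)$ | $s,x,y$ | 5 |
| 5 | $\eta_s(x)=\eta_s(y)=\eta_s(x')$ | $s,x,y,x'$ | 6 |
| 6 | $\eta_s(x)=\eta_s(y)$ and $\eta_s(x')=\eta_s(y')$ | $s,x,y,x',y'$ | 6 |
| 7 | $\eta_s(x)=\eta_s(y)$ | $s,x,y$ | 3 |

In each row, consider the map that sends $p$ and the listed variables to the vectors appearing in the event. By the interpolation property, it is a submersion. Hence, for almost every small $p$, events 1–6 never occur and event 7 occurs transversally, and so only at isolated points. Fix such a $p$.

**Finiteness.** Let $Z\subset[0,1]\times S^1\times S^1$ consist of the triples $(s,x,y)$ such that $\eta_s(x)=\eta_s(y)$, $x\ne y$, and $\{x,y\}$ is not a chord. By hypothesis, $Z$ has no point with $s=0$ or $s=1$. Since events 2 and 3 do not occur, $Z$ is the solution set of event 7, and is therefore discrete.

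It is also closed. A limit point outside $Z$ would have the form $(s,x,x)$, or $(s,a,a')$ for a chord $\{a,a'\}$. Let $(s_j,x_j,y_j)\in Z$ converge to it.

- In the first case, divide $\eta_{s_j}(x_j)-\eta_{s_j}(y_j)=0$ by $x_j-y_j$. In the limit $\dot\eta_s(x)=0$, which is impossible for an immersion.
- In the second case, divide
$$\eta_{s_j}(x_j)-\eta_{s_j}(a)=\eta_{s_j}(y_j)-\eta_{s_j}(a')$$
by $|x_j-a|+|y_j-a'|$. Along a subsequence, the limit is a nontrivial linear relation between $\dot\eta_s(a)$ and $\dot\eta_s(a')$. This is excluded by row 1 if $0<s<1$, and by hypothesis if $s=0$ or $s=1$.

Thus $Z$ is compact and discrete, and hence finite.

**Conclusion.** Away from the finitely many times that occur in $Z$, the path is an isotopy of singular knots with diagram $D$. At each of those times, the absence of events 1–6 shows that $\eta_s$ is a singular knot with exactly one additional double point $\eta_s(x)=\eta_s(y)$. Transversality in row 7 says that
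$$\dot\eta_s(x),\qquad \dot\eta_s(y),\qquad \partial_s\big(\eta_s(x)-\eta_s(y)\big)$$
are linearly independent. So one branch passes through the other from one side to the opposite side, which is a crossing change. ∎

## 4. The two definitions of the braid index of a diagram

In [BT, Definition 3.1], the braid index of $D$ is the least $m$ for which the circle of $D$ can be cut into $m$ consecutive arcs, drawn as parallel downward strands, so that all chords are horizontal. Birman and Trapp observe that this equals $\operatorname{br}(D)$. For completeness, here is the reason.

Given a closed $m$-braid $[z,w]$ with diagram $D$, choose a value of $\arg z$ not taken at any double point. Cut the circle at the $m$ points where this value is taken, and use $\arg z$ as the vertical coordinate on each arc. All chords are then horizontal.

Conversely, given such a drawing, replace each chord by a pure singular braid whose only double point is between the two strands that the chord joins. Append $\sigma_{m-1}^{-1}\cdots\sigma_1^{-1}$, which joins each strand to the next, and close up. The result is a closed $m$-braid with diagram $D$.

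The standard knots of [BT] are built in this second way. They are therefore permissible choices of $K_D$, and Theorem 1 with $b=3$ contains [BT, Theorem 4.4] for the same actuality table.
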